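# A short proof of the structural stability of supersonic Euler–Poisson flows, with the optimal range of nozzle lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae, Duan, Xiao and Xie proved that one-dimensional supersonic solutions of the steady Euler–Poisson system are stable under two-dimensional rotational perturbations, in nozzles shorter than a critical length. We give a short, self-contained proof. For a prescribed electric potential, the flow solves four scalar transport equations. What remains is one equation for the charge, whose linearization is the identity minus a smoothing operator, and one contraction solves it. The argument works for every length outside a finite set, and we show that the stability estimate fails on that set.

## 1. Introduction

### 1.1. The problem

Fix $\gamma>1$ and let $\Omega_L=(0,L)\times(-1,1)$, with coordinates $(x,y)$. The unknowns are the velocity $\mathbf u=(u,v)$, the entropy function $S=p/\rho^\gamma$ and the electric potential $\Phi$. As in [1], the Bernoulli function equals $\Phi$, so the sound speed and the density are given by
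$$c^2=(\gamma-1)\big(\Phi-\tfrac12|\mathbf u|^2\big),\qquad \rho=\Big(\frac{c^2}{\gamma S}\Big)^{1/(\gamma-1)}.$$
The steady Euler–Poisson system is then
$$\operatorname{div}(\rho\mathbf u)=0,\qquad v_x-u_y=\frac{\rho^{\gamma-1}S_y}{(\gamma-1)u},\qquad \mathbf u\cdot\nabla S=0,\qquad \Delta\Phi=\rho-b, \tag{1}$$
with the boundary conditions
$$\begin{gathered}(u,v,S,\Phi_x)=(u_{\rm en},v_{\rm en},S_{\rm en},E_{\rm en})\ \text{ at }x=0,\\ \Phi=\Phi_{\rm ex}\ \text{ at }x=L,\qquad v=\Phi_y=0\ \text{ at }y=\pm1.\end{gathered} \tag{2}$$
The result of [1] is stated in terms of Helmholtz potentials $(\varphi,\chi)$, defined by
$$\begin{gathered}\mathbf u=\nabla\varphi+(-\chi_y,\chi_x),\\ \varphi=\int_{-1}^y v_{\rm en}\ \text{ and }\ \chi_x=0\ \text{ at }x=0,\qquad \chi=0\ \text{ on the other three sides}.\end{gathered}\tag{3}$$
The function $\chi$ is called $\phi$ in [1]. Its sign convention does not affect the statement.

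The *background* is the one-dimensional flow given by
$$\bar\rho'=\frac{\bar\rho\bar E}{\bar c^2-\bar u^2},\qquad \bar E'=\bar\rho-b_0,\qquad \bar u=\frac{J_0}{\bar\rho},\qquad \bar c^2=\gamma S_0\bar\rho^{\gamma-1},$$
with positive constants $J_0,S_0,b_0$ and $(\bar\rho,\bar E)(0)=(\rho_0,E_0)$. Its potentials are $\bar\Phi=\frac12\bar u^2+\frac{\bar c^2}{\gamma-1}$, so that $\bar\Phi'=\bar E$, and $\bar\varphi=\int_0^x\bar u$.

We fix any interval $[0,T]$ on which the background exists and $\bar u>\bar c>0$. In the notation of [1], one takes $T=T_{\max}-\epsilon_0$.

The size of the data is measured by $\sigma_S=\|S_{\rm en}-S_0\|_{C^4}$ and
$$\sigma=\sigma_S+\|b-b_0\|_{C^2(\overline\Omega_L)}+\|u_{\rm en}-\bar u(0)\|_{C^3}+\|(v_{\rm en},\,E_{\rm en}-E_0,\,\Phi_{\rm ex}-\bar\Phi(L))\|_{C^4}.$$
Data of this regularity are *admissible* if they satisfy the compatibility conditions of [1]. These require that, at $y=\pm1$, we have $b_y=u_{\rm en}'=v_{\rm en}=v_{\rm en}''=0$, and that the first and third derivatives of $S_{\rm en},E_{\rm en},\Phi_{\rm ex}$ vanish.

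### 1.2. Previous results

Bae, Duan, Xiao and Xie [1, Theorem 2.7] showed that there is $\bar L\in(0,T]$ such that the problem is uniquely solvable, with the estimates (5) below, for $L\le\bar L$ and small $\sigma$.

Their proof treats a coupled hyperbolic–elliptic system with variable coefficients. A multiplier solving a Riccati equation gives an $H^1$ estimate and determines $\bar L$. This is followed by a Galerkin approximation, a bootstrap to $H^4$, estimates for a Lagrangian map, and two nested Schauder fixed point arguments.

The result has been extended to three dimensions [2, 3, 5] and to divergent and convergent nozzles [4, 6]. Wang–Zhang [5] and Xing–Zhang [6] replace the Helmholtz decomposition by Weng's deformation-curl-Poisson decomposition, but keep the multiplier and the two-layer iteration. I know of no earlier proof that avoids the coupled energy estimate.

### 1.3. The theorem

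For $k\in\{0,\frac\pi2,\pi,\frac{3\pi}2,\dots\}$ consider the linear ODE system
$$(\bar\rho g'+\bar u r)'=k^2\bar\rho g,\qquad h''-k^2h=r,\qquad\text{where } r=\frac{\bar\rho}{\bar c^2}(h-\bar u g'). \tag{4}$$
It is nonsingular because $\bar u>\bar c$. Let $(g_k,h_k)$ be the solution with $g(0)=g'(0)=h'(0)=0$ and $h(0)=1$. Define the set of *resonant lengths*
$$\Sigma=\{L\in(0,T]:\ h_k(L)=0\text{ for some }k\}.$$

**Theorem.**

**(a)** *The set $\Sigma$ is finite (possibly empty).*

**(b)** *Let $\mathcal L$ be a compact subset of $[0,T]\setminus\Sigma$. There are positive constants $\sigma_*,\delta_*,\kappa,C$, depending only on the background on $[0,T]$ and on $\mathcal L$, such that the following holds. For $0<L\in\mathcal L$ and admissible data with $\sigma\le\sigma_*$, problem (1)–(3) has a solution with*
$$\begin{gathered}\|(\varphi-\bar\varphi,\Phi-\bar\Phi)\|_{H^4(\Omega_L)}\le C\sigma,\\ \|\chi\|_{H^5(\Omega_L)}+\|S-S_0\|_{H^4(\Omega_L)}\le C\sigma_S.\end{gathered}\tag{5}$$
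*It satisfies $\rho>0$, $u>0$ and $|\mathbf u|^2-c^2\ge\kappa$ in $\overline\Omega_L$. On $y=\pm1$, in the sense of traces,*
$$\partial_y^j\varphi=\partial_y^j\Phi=\partial_y^jS=\partial_y^{j+1}\chi=0\qquad(j=1,3).$$
*It lies in the ball $\|(\varphi-\bar\varphi,\chi,\Phi-\bar\Phi,S-S_0)\|_{H^4(\Omega_L)}\le\delta_*$, as does any solution satisfying (5), and it is the only solution in that ball.*

**(c)** *If $L\in\Sigma$, there is no constant $C$ such that all sufficiently small admissible data admit a solution satisfying (5).*

Theorem 2.7 of [1] is the case $\mathcal L=[0,\bar L]$, where $\bar L$ is *any* number in $(0,T]$ below the first resonance. Its Hölder estimates follow from (5) by Sobolev embedding. The irrotational result [1, Theorem 2.6] is the case $v_{\rm en}=0$, $\sigma_S=0$.

The main novelty is the proof. It needs no multiplier, Galerkin scheme, Lagrangian map or Schauder theorem, and it uses no result of [1]. Its tools are ODE theory, Fourier series, basic facts on Sobolev spaces and the contraction principle.

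The range of lengths is also new. By (c), it contains every length for which the conclusion of [1] is true. The constants in (b) remain uniform as $L\to0$.

## 2. Two linear lemmas

Until Section 6, constants depend only on the background on $[0,T]$, and never on $L\le T$.

As in [1], we remove the walls by reflection. Let $\mathbb T=\mathbb R/4\mathbb Z$ and $Q=(0,L)\times\mathbb T$. *Even* and *odd* refer to the map $y\mapsto2-y$, whose fixed points are $y=\pm1$. The even (respectively odd) extension of an $H^m$ function is in $H^m$ exactly when its $y$-derivatives of odd (respectively even) order less than $m$ vanish on the walls.

We write $|f|_m$, $\|f\|_m$ and $[f]_m$ for the norms of
$$H^m(\mathbb T),\qquad L^\infty(0,L;H^m(\mathbb T)),\qquad L^2(0,L;H^m(\mathbb T)),$$
respectively. Electric potentials are measured in the norm
$$\|\Psi\|_*=\|\Psi\|_3+\|\Psi_x\|_2+[\nabla\Psi]_3 .$$

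Extend $v_{\rm en}$ oddly and the other data evenly, and put
$$d=(u_{\rm en}-\bar u(0),\,v_{\rm en},\,S_{\rm en}-S_0,\,S_{\rm en}'),\qquad \Psi_b=(x-L)(E_{\rm en}-E_0)+\Phi_{\rm ex}-\bar\Phi(L).$$
Admissibility gives
$$|d|_3+\|b-b_0\|_{C^2(\overline Q)}+\|\Psi_b\|_{C^4(\overline Q)}\le C\sigma. \tag{6}$$

For $m\ge1$, the space $H^m(\mathbb T)$ is an algebra embedded in $C^{m-1}$. Let $N(x,z)$ be smooth near $[0,T]\times\{0\}$. We suppress $x$ and write $DN$ for the derivative in $z$ at $z=0$. If $1\le m\le 3$ and $|z_1|_m,|z_2|_m\le\delta$ with $\delta$ small, the mean value formula gives
$$\begin{gathered}|N(z_1)-N(z_2)|_m\le C|z_1-z_2|_m,\\ |N(z_1)-N(z_2)-DN(z_1-z_2)|_m\le C\delta|z_1-z_2|_m.\end{gathered}\tag{7}$$

**Lemma 1.** *Let $1\le m\le3$, $\|a\|_3\le a_0$, $z_0\in H^m(\mathbb T)$ and $[f]_m<\infty$. The problem $z_x+az_y=f$, $z(0)=z_0$ has a unique solution in $L^\infty(0,L;H^1)$, and*
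$$|z(x)|_m\le C(a_0,T)\Big(|z_0|_m+\int_0^x|f|_m\Big).$$

*Proof.* For smooth $a,f,z_0$, solve along characteristics. For $j\le m$, apply $\partial_y^j$ to the equation, multiply by $\partial_y^jz$, and integrate over $\mathbb T$. The top-order term becomes $-\frac12\int a_y(\partial_y^jz)^2$.

The other Leibniz terms are $\partial_y^ia\,\partial_y^{j+1-i}z$ with $1\le i\le j$. Each has $L^2$ norm at most $Ca_0|z|_m$: put the first factor in $L^\infty$ if $i\le2$, and the second if $i=3$. Gronwall's inequality gives the estimate.

For general $a,f,z_0$, mollify and pass to a weak limit. The computation with $j=0$ is valid for every solution in $L^\infty(0,L;H^1)$, and it gives uniqueness. ∎

**Lemma 2.** *For $f\in L^2(Q)$, the problem $\Delta\zeta=f$, $\zeta_x(0)=0$, $\zeta(L)=0$ has a unique solution $\zeta=Gf\in H^2(Q)$. The operator $G$ preserves parity and each Fourier mode in $y$, and*
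$$\|Gf\|_*\le C[f]_2,\qquad \|Gf\|_{H^{m+2}(Q)}\le C\|f\|_{H^m(Q)}\quad(0\le m\le3).$$

*Proof.* Uniqueness follows by integration by parts. Expand $f$ in the orthogonal basis $\cos(\mu_jx)e^{iky}$, where $\mu_j=(j+\frac12)\pi/L\ge\pi/(2T)$, and divide the coefficients by $-(\mu_j^2+k^2)$. Parseval's identity gives
$$[\zeta]_m+[\nabla\zeta]_m+[\nabla^2\zeta]_m\le C[f]_m.$$
The first estimate follows from $\zeta=-\int_x^L\zeta_x$ and $\zeta_x=\int_0^x\zeta_{xx}$. The second follows by differentiating $\zeta_{xx}=f-\zeta_{yy}$. ∎

## 3. The flow equations in diagonal form

Put $a=v/u$. The mass and entropy equations give
$$(\rho u)_x+(a\rho u)_y=0,\qquad (S_y)_x+(aS_y)_y=0.$$
These two equations alone therefore imply
$$(\partial_x+a\partial_y)\frac{S_y}{\rho u}=0. \tag{8}$$
This is a form of Crocco's classical vorticity theorem.

We treat $q=S_y/(\rho u)$ as an additional unknown. The first three equations of (1) become
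$$\begin{gathered}\operatorname{div}(\rho\mathbf u)=0,\qquad v_x-u_y=\omega:=\frac{\rho^\gamma q}{\gamma-1},\\ S_x+aS_y=0,\qquad q_x+aq_y=0,\end{gathered}\tag{9}$$
with $q=S_{\rm en}'/(\rho u_{\rm en})$ at $x=0$. Conversely, the solutions of (9) constructed below satisfy $q=S_y/(\rho u)$, by (8) and the uniqueness in Lemma 1. The advantage of (9) is that $\omega$ contains no derivatives.

We diagonalize (9) with the classical Prandtl–Meyer variables [7]. (Riemann invariants are used for steady flow with a Coriolis force in [8].) Write
$$\mathbf u=w(\cos\theta,\sin\theta),\qquad M=\frac wc,\qquad \beta=\sqrt{M^2-1},\qquad \nu=\int_1^M\frac{\sqrt{t^2-1}\,dt}{t\,(1+\frac{\gamma-1}2t^2)}.$$
Let $\partial_s=\cos\theta\,\partial_x+\sin\theta\,\partial_y$ and $\partial_n=-\sin\theta\,\partial_x+\cos\theta\,\partial_y$. Then
$$\operatorname{div}\mathbf u=w_s+w\theta_n,\qquad v_x-u_y=w\theta_s-w_n .$$
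Since $S_s=0$, we also have $\rho_s/\rho=(\Phi_s-ww_s)/c^2$. So the first two equations of (9) read
$$\beta^2\frac{w_s}{w}-\theta_n=\frac{\Phi_s}{c^2},\qquad \theta_s-\frac{w_n}{w}=\frac\omega w .$$

Let $\lambda=\frac{\gamma+1}{\gamma-1}$. Bernoulli's law $2\Phi=w^2\big(1+\frac{2}{(\gamma-1)M^2}\big)$ gives
$$\frac{dw}{w}=\frac{d\nu}{\beta}+\frac{d\Phi}{2\Phi},\qquad \frac{2\Phi}{c^2}=\beta^2+\lambda .$$
Substitute these, multiply the second equation by $\beta$, and add and subtract. The result is
$$(\beta\partial_s\mp\partial_n)(\nu\pm\theta)=\frac{\lambda\Phi_s\pm\beta\Phi_n}{2\Phi}\pm\frac{\beta\omega}{w}. \tag{10}$$
Near the background, the coefficient $\beta\cos\theta\pm\sin\theta$ of $\partial_x$ is positive. Moreover, $(u,v,\Phi)\mapsto(\nu,\theta,\Phi)$ is a smooth change of variables there.

Let $\Psi=\Phi-\bar\Phi$, and let $V$ be the deviation of $(\nu+\theta,\nu-\theta,S,q)$ from its background value. Then (9), with its inlet conditions, is equivalent to
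$$V_x+\Lambda(V)V_y=F(V,\Psi,\nabla\Psi),\qquad V(0)=V_{\rm en}(d,\Psi(0)). \tag{11}$$
The density has the form $\rho=\bar\rho+R(V,\Psi)$. The estimates below use only the following facts:

- $\Lambda,F,V_{\rm en},R$ are smooth near the origin (we suppress their smooth dependence on $x$);
- $\Lambda$ is real and diagonal;
- $F,V_{\rm en},R$ vanish at the origin, and $F$ is affine in $\nabla\Psi$.

The linearization of (11) with respect to the potential is
$$\dot V_x+\Lambda(0)\dot V_y=DF(\dot V,\psi,\nabla\psi),\qquad \dot V(0)=DV_{\rm en}(0,\psi(0)). \tag{12}$$

## 4. The flow in a prescribed potential

**Proposition 3.** *There are $\eta,\delta_0>0$ with the following properties.*

*(i) If $|d|_3+\|\Psi\|_*\le\delta\le\delta_0$, then (11) has a solution $V[\Psi]$ with $\|V[\Psi]\|_3\le C\delta$. It is the only solution with $\|V\|_2\le\eta$.*

*(ii) If $\|\psi\|_*<\infty$, then (12) has a unique solution $\dot V[\psi]$ in $L^\infty(0,L;H^1)$, and $\|\dot V[\psi]\|_3\le C\|\psi\|_*$.*

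*(iii) Put $\varrho[\Psi]=R(V[\Psi],\Psi)$ and $\dot\varrho[\psi]=DR(\dot V[\psi],\psi)$. If $\Psi_1,\Psi_2$ satisfy the hypothesis of (i) with the same $d$, then*
$$\big\|\varrho[\Psi_1]-\varrho[\Psi_2]-\dot\varrho[\Psi_1-\Psi_2]\big\|_2\le C\delta\,\|\Psi_1-\Psi_2\|_* . \tag{13}$$

*Proof.* (i) We use the standard Picard iteration, bounded in a high norm and convergent in a low one (compare [9, Chapter 2]). Fix $\eta$ so small that (7) applies to $\Lambda,F,V_{\rm en},R$ when each argument has norm at most $\eta$. Starting from $V^0=0$, solve
$$V^{n+1}_x+\Lambda(V^n)V^{n+1}_y=F^n:=F(V^n,\Psi,\nabla\Psi),\qquad V^{n+1}(0)=V_{\rm en}(d,\Psi(0)),$$
one component at a time, by Lemma 1.

Suppose $\|V^n\|_3\le\eta$. Since $F$ is affine in $\nabla\Psi$, we have $|F^n|_3\le C(|V^n|_3+|\Psi|_3+|\nabla\Psi|_3)$. Hence
$$|V^{n+1}(x)|_3\le C_0\delta+C_0\int_0^x|V^n|_3 .$$
If $\delta_0$ is small, induction gives $|V^n(x)|_3\le C_0\delta e^{C_0x}\le\eta$ for all $n$.

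For $n\ge1$, the difference $W^n=V^{n+1}-V^n$ vanishes at $x=0$ and satisfies
$$W^n_x+\Lambda(V^n)W^n_y=F^n-F^{n-1}-\big(\Lambda(V^n)-\Lambda(V^{n-1})\big)V^n_y .$$
Thus $|W^n(x)|_1\le C\int_0^x|W^{n-1}|_1$, and so $\|W^n\|_1\le \eta\,(CT)^n/n!$. The iterates converge in $L^\infty(0,L;H^1)$ to a solution $V$, which inherits the $H^3$ bound.

If $\tilde V$ is another solution with $\|\tilde V\|_2\le\eta$, make the same computation with $\Lambda(V)$ on the left. It gives $|(V-\tilde V)(x)|_1\le C\int_0^x|V-\tilde V|_1$, so $\tilde V=V$.

(ii) The same iteration applies. No smallness is needed, since the problem is linear.

(iii) Write $V_i=V[\Psi_i]$, $F_i=F(V_i,\Psi_i,\nabla\Psi_i)$, $\psi=\Psi_1-\Psi_2$ and $\dot V=\dot V[\psi]$. The remainder $Y=V_1-V_2-\dot V$ satisfies
$$Y_x+\Lambda(V_1)Y_y=DF(Y,0,0)+\mathcal E,$$
where
$$\begin{aligned}\mathcal E={}&F_1-F_2-DF(V_1-V_2,\psi,\nabla\psi)\\&-\big(\Lambda(V_1)-\Lambda(V_2)\big)\partial_yV_2-\big(\Lambda(V_1)-\Lambda(0)\big)\dot V_y .\end{aligned}$$
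By (7), (i) and (ii),
$$|\mathcal E|_2\le C\delta\big(|V_1-V_2|_2+\|\psi\|_*+|\dot V|_3\big)\le C\delta\big(|Y|_2+\|\psi\|_*\big).$$
Also $|Y(0)|_2\le C\delta\|\psi\|_*$, by (7). Lemma 1 with $m=2$ and Gronwall's inequality give $\|Y\|_2\le C\delta\|\psi\|_*$. In particular $\|V_1-V_2\|_2\le C\|\psi\|_*$. Applying (7) to $R$ yields (13). ∎

The reflection $y\mapsto2-y$, $(v,q)\mapsto(-v,-q)$ preserves (9) and the extended data. So if $\Psi$ is even, uniqueness shows that $u,S,\rho$ are even and $v,q$ are odd.

Estimate (13) holds in $H^2$ rather than $H^3$. This loss is harmless, because $G$ needs only $[f]_2$ to control $\|Gf\|_*$.

## 5. The linearized equation for the charge

Let $X$ be the Hilbert space of even functions with norm $[\,\cdot\,]_2$. It is the orthogonal sum of the subspaces
$$X_k=\{p(x)e_k(y):p\in L^2(0,L)\},\qquad e_k=\cos k(y+1),\qquad k=0,\tfrac\pi2,\pi,\dots$$
Define $Kf=\dot\varrho[Gf]$. By Lemma 2 and Proposition 3(ii), $K$ gains one derivative in $y$:
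$$[Kf]_3\le C_1[f]_2 . \tag{14}$$

To compute $K$, note that (11) arises from (9) by a smooth change of unknowns and an invertible combination of the equations. Hence (12) is equivalent to the linearization of (9). In that linearization $\dot S=\dot q=0$, the velocity $\dot{\mathbf u}$ vanishes at $x=0$, and
$$\dot v_x=\dot u_y,\qquad (\bar\rho\dot u+\bar u\dot\varrho)_x+\bar\rho\dot v_y=0,\qquad \dot\varrho=\frac{\bar\rho}{\bar c^2}(\psi-\bar u\dot u).$$
For $\psi=h(x)e_k$, the solution is $\dot{\mathbf u}=\nabla(ge_k)$ and $\dot\varrho=re_k$. Here $r$ is as in (4), and $g$ solves the first equation of (4) with $g(0)=g'(0)=0$. In particular, $K$ maps each $X_k$ into itself.

Let $f\in X_k$ and $Gf=he_k$. The equation $(I-K)f=pe_k$ is then the system (4) with second equation $h''-k^2h=r+p$, subject to
$$g(0)=g'(0)=h'(0)=0,\qquad h(L)=0.$$
By variation of constants, the solutions satisfying the three conditions at $x=0$ are
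$$h=h(0)\,h_k+\tilde h,\qquad \|\tilde h\|_{C^1[0,L]}+\|\tilde h''\|_{L^2(0,L)}\le C_k\|p\|_{L^2(0,L)}, \tag{15}$$
where $\tilde h$ has zero initial data and $h(0)$ is free.

**Lemma 4.** *The set $\Sigma$ is finite. If $\mathcal L\subset[0,T]\setminus\Sigma$ is compact, then $I-K$ is invertible on $X$ for $0<L\in\mathcal L$, and the inverses are uniformly bounded.*

*Proof.* First let $k\ge2C_1$. For $f\in X_k$, (14) gives $k[Kf]_2\le[Kf]_3\le C_1[f]_2$. So $\|K\|\le\frac12$ and $\|(I-K)^{-1}\|\le2$ on $X_k$, for every $L\le T$. It follows that $h_k(L)\ne0$, since otherwise $\Delta(h_ke_k)$ would be a nonzero element of the kernel of $I-K$.

Only finitely many $k$ remain. The background solves an analytic ODE, so each $h_k$ is real analytic on $[0,T]$. Since $h_k(0)=1$, it has finitely many zeros. Thus $\Sigma$ is finite.

For these remaining $k$, $|h_k|$ has a positive lower bound on $\mathcal L$. The condition $h(L)=0$ determines $h(0)=-\tilde h(L)/h_k(L)$. Then (15) bounds $f=(h''-k^2h)e_k$ in terms of $p$, uniformly for $L\in\mathcal L$. ∎

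This proves part (a) of the Theorem.

## 6. Proof of parts (b) and (c)

Constants may now also depend on $\mathcal L$.

### Existence

We look for $\Psi=\Psi_b+Gf$ with $f\in X$, and for the flow $V[\Psi]$. The first three equations of (1) and all the conditions (2) then hold, the wall conditions by parity. The Poisson equation becomes
$$f=\mathcal N(f):=\varrho[\Psi_b+Gf]-(b-b_0)-\Delta\Psi_b .$$
Equivalently, $f$ is a fixed point of
$$\mathcal M(f)=(I-K)^{-1}\big(\mathcal N(f)-Kf\big).$$

Let $\sigma\le\varepsilon$ with $\varepsilon$ small. By (6), (13) and Lemmas 2 and 4, the map $\mathcal M$ is defined on the ball $[f]_2\le\varepsilon$ and has Lipschitz constant at most $C\varepsilon$ there. Fix $\varepsilon$ so that this constant is at most $\frac12$.

By (6) and Proposition 3(i), $[\mathcal M(0)]_2\le C\sigma$. So for small $\sigma$, $\mathcal M$ is a contraction of the ball into itself. Its unique fixed point satisfies $[f]_2\le C\sigma$, and therefore
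$$\|\Psi\|_*+\|V\|_3\le C\sigma .$$
In particular the solution is uniformly close to the background. This gives $\rho>0$, $u>0$ and $|\mathbf u|^2-c^2\ge\kappa$.

### The estimates (5)

We read off the $x$-derivatives from the equations
$$V_x=F-\Lambda V_y,\qquad \Psi_{xx}=R-(b-b_0)-\Psi_{yy}.$$
Differentiating them, we estimate $V_x,\Psi_{xx},V_{xx},\Psi_{xxx},V_{xxx}$ in this order and obtain
$$\|\partial_x^j(V,\Psi)\|_{3-j}\le C\sigma\qquad(0\le j\le3). \tag{16}$$
Indeed, apart from the terms in $b-b_0$, each derivative in question is a sum of products of quantities already estimated, with bounded coefficients. Each product has at most one factor of order three. The factors of lower order are bounded pointwise, since $H^1(\mathbb T)\subset L^\infty$.

By (16), $(u-\bar u,v,\rho-\bar\rho)$ is $O(\sigma)$ in $H^3(Q)$. Hence $f=\mathcal N(f)$ is $O(\sigma)$ in $H^2(Q)$, and Lemma 2 gives $\|\Psi\|_{H^4(Q)}\le C\sigma$.

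Both $z=q$ and $z=S-S_0$ solve $z_x=-az_y$ with $|z(0)|_3\le C\sigma_S$. Lemma 1 and the same differentiation give $\|\partial_x^jz\|_{3-j}\le C\sigma_S$ for $j\le3$. Since $\nabla S=\rho q\,(-v,u)$ and $\omega=\rho^\gamma q/(\gamma-1)$, we obtain
$$\|S-S_0\|_{H^4(Q)}+\|\omega\|_{H^3(Q)}\le C\sigma_S .$$

Finally, define
$$\chi=G\omega,\qquad \varphi(x,y)=\int_{-1}^yv_{\rm en}+\int_0^x(u+\chi_y)(t,y)\,dt .$$
Then $\chi$ is odd and $\varphi$ is even. We have $\varphi_x=u+\chi_y$, and $\Delta\chi=v_x-u_y$ gives $\varphi_y=v-\chi_x$. So (3) holds.

Lemma 2 gives $\|\chi\|_{H^5(Q)}\le C\sigma_S$, and hence $\|\varphi-\bar\varphi\|_{H^4(Q)}\le C\sigma$. This proves (5). The trace identities on the walls follow from parity.

### Uniqueness

Consider any solution of (1)–(3) with $\sigma\le\delta$ and
$$\|(\varphi-\bar\varphi,\chi,\Phi-\bar\Phi,S-S_0)\|_{H^4(\Omega_L)}\le\delta,$$
where $\delta$ is small. Then $\mathbf u\in C^1(\overline\Omega_L)$ and $S,\Phi\in C^2(\overline\Omega_L)$. Integrating in $x$ from the end where each quantity is prescribed, we get
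$$\sup_x\Big(\|(u-\bar u,v,\Psi_x)\|_{H^2(-1,1)}+\|(S-S_0,\Psi)\|_{H^3(-1,1)}\Big)\le C\delta .$$

We check that this solution can be reflected. By (8), $q=S_y/(\rho u)$ is constant along each wall. It vanishes there because $S_{\rm en}'(\pm1)=0$. On the walls we therefore have, in turn,
$$S_y=0,\qquad u_y=v_x-\omega=0,\qquad \rho_y=0,\qquad \Phi_{yyy}=\rho_y-b_y-\Phi_{xxy}=0,$$
the last in the sense of traces.

So the reflected solution satisfies (11) on $Q$, with $\|V\|_2+\|\Psi\|_*+\|\Psi\|_{H^4(Q)}\le C\delta$. Put $f=\Delta(\Psi-\Psi_b)$. Proposition 3(i) and Lemma 2 give
$$V=V[\Psi],\qquad \Psi=\Psi_b+Gf,\qquad [f]_2\le C\delta. \tag{17}$$

Choose $\delta_*$ so small that this applies with $\delta=\delta_*$ and gives $[f]_2\le\varepsilon$. Then $f$ is the fixed point of $\mathcal M$. This determines $\Phi$, $\mathbf u$ and $S$, and (3) then determines $\chi$ and $\varphi$. Finally, decrease $\sigma_*$ so that $\sigma_*\le\delta_*$ and (5) places the solution in the $\delta_*$-ball. This proves (b).

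### Failure at resonant lengths

Suppose $h_k(L)=0$. Take $\Phi_{\rm ex}=\bar\Phi(L)+te_k$ and leave the other data unperturbed, so that $d=0$ and $\Psi_b=te_k$. Assume that for all small $t>0$ there is a solution satisfying (5), with $C$ independent of $t$.

The derivation of (17) did not use $L\notin\Sigma$, so (17) holds with $\delta=O(t)$. Since $\varrho[0]=0$, estimate (13) gives
$$\big[\Delta\Psi-\dot\varrho[\Psi]\big]_2=\big[\varrho[\Psi]-\dot\varrho[\Psi]\big]_2=O(t^2).$$
Hence the coefficient $h(x)$ of $e_k$ in $\Psi$ has the form (15), with $\|p\|_{L^2}=O(t^2)$. Since $h_k(L)=0$, we get
$$t=h(L)=\tilde h(L)=O(t^2),$$
a contradiction. This proves (c) and completes the proof of the Theorem. ∎

## 7. Locating the resonances

This section is not needed for the proof. It shows that $\Sigma$ can be computed, that it can be empty, and that it can be nonempty.

**An explicit bound.** Put $A=\bar\rho(\bar u^2/\bar c^2-1)$, $B=J_0/\bar c^2$ and $\mu=\max(0,-A'/A,\bar\rho'/\bar\rho)$. With norms in $L^2(0,L)$, define
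$$\Gamma(L)=\frac{\exp\big(\frac12\int_0^L\mu\big)}{\min_{[0,L]}A}\,\|B\|\,\big(\|B\|+L\|B'\|\big).$$
*If $h_k(L)=0$, then $k\le\Gamma(L)/2$ and $L\,\Gamma(L)\ge\pi/2$.*

To see this, write (4) as
$$(Ag')'+k^2\bar\rho g=(Bh)',\qquad -h''+(k^2+\bar\rho/\bar c^2)h=Bg' .$$
The quantity $P=Ag'^2+k^2\bar\rho g^2$ satisfies $P(0)=0$ and $P'\le\mu P+2\sqrt{P/A}\,|(Bh)'|$. If $h(L)=0$, then $\|h\|\le\frac{2L}\pi\|h'\|$, and Gronwall's inequality gives $\|B\|\sup|g'|\le\Gamma\|h'\|$. Multiplying the second equation by $h$ and integrating yields
$$\|h'\|^2+k^2\|h\|^2\le\Gamma\,\|h'\|\,\|h\|,$$
which implies both claims.

Thus every $\bar L\le T$ with $\bar L\,\Gamma(\bar L)<\pi/2$ lies below the first resonance. The set $\Sigma$ itself is found by solving (4) for the finitely many $k\le\Gamma(T)/2$.

**Uniform flows have no resonances.** Let $\rho_0=b_0$ and $E_0=0$. Eliminating $g$ and $h$ from (4) gives
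$$r''+\xi^2r=0,\qquad \xi^2=\frac{k^2\bar c^2+b_0}{\bar u^2-\bar c^2},\qquad r(0)=\frac{b_0}{\bar c^2},\qquad r'(0)=0.$$
Hence
$$h_k=\cosh kx+\frac{r(0)}{k^2+\xi^2}\,(\cosh kx-\cos\xi x)\ge1 .$$
So uniform supersonic flows are structurally stable in nozzles of every length. For fixed $T$, the bound on $k$ and continuous dependence show that $\Sigma$ is also empty for all nearby backgrounds.

**Resonances do occur.** Take $J_0=b_0=\rho_0=1$ and $0<E_0<1$. For $k=0$ the first equation of (4) can be integrated. The function $Z=\bar c(0)^2h_0$ then solves
$$(\bar u^2-\bar c^2)Z''+\bar\rho Z=\bar u,\qquad Z(0)=\gamma S_0,\qquad Z'(0)=0.$$
At $S_0=0$, in the variable $t$ defined by $dx=\bar u\,dt$, direct substitution verifies that
$$\bar u=1+E_0\sin t,\qquad \bar E=E_0\cos t,\qquad Z=\bar u\,(1-\cos t)-\bar E\,(t-\sin t).$$
At $t=x=2\pi$ this gives $Z=-2\pi E_0<0$. By continuous dependence, for small $S_0>0$ the background is supersonic on $[0,2\pi]$ and $h_0$ has a zero there.

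Some restriction on the length is therefore necessary for general supersonic backgrounds. I do not know whether a resonance can occur before the length $T_{\max}$ of [1]. The Theorem does not depend on the answer.
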